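\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{resulta}{Theorem A}
\newtheorem*{resultb}{Theorem B}
\newtheorem*{resultc}{Corollary C}
\newtheorem*{resultd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zd}{\mathcal{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}[1]{\mathrm{Res}_{\mathbb{F}_{q^{#1}}/\fq}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The range of purity for $G$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an algebraic zip datum with finitely many orbits we attach a Perron--Frobenius eigenvalue $\varrho$, read off from the Weyl group. We show that all orbits have Hasse invariants if and only if $\varrho<1$, and that all orbits are affine if $\varrho\le1$. It follows that the stratification defined by a $G$-zip is pure as soon as $q\ge\sin(\lfloor h/2\rfloor\pi/h)/\sin(\pi/h)$, where $h$ is the Coxeter number of $G/\fq$. This bound is optimal for every Dynkin type. For $F$-zips, purity holds if at most $q$ Hodge numbers exceed one, and this is optimal too.
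\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and motivation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q$ is a power of $p$.

A stratification of a scheme is called \emph{pure} if the inclusion of every stratum is an affine morphism. Vasiu \cite{Vas} proved this for Newton strata, strengthening a theorem of de Jong and Oort \cite{dJO}. The strata defined by truncated Barsotti--Tate groups were treated in \cite{NVW}. In level one the latter are special cases of the strata defined by an $F$-zip \cite{MW}, or more generally by a $G$-zip \cite{PWZ2}.

For $G$-zips, purity is a problem about orbits. A (connected) \emph{algebraic zip datum} $\zd=(G,P,P',\varphi)$ consists of a connected reductive group $G$, two parabolic subgroups, and an isogeny $\varphi\colon P'/R_uP'\to P/R_uP$. Its zip group
\[E=\{(p',p)\in P'\times P:\varphi([p'])=[p]\}\]
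acts on $G$ by $g\mapsto p'gp^{-1}$. As in \cite{Yat}, we write (FC) for the condition that there are only finitely many orbits. A reductive group $G$ over $\fq$ and a cocharacter $\chi$ of $G_k$ define a datum $\zd_{G,\chi}$ satisfying (FC), and $[E\backslash G]$ is the stack of $G$-zips of type $\chi$ \cite[Prop.~3.11]{PWZ2}. So all $G$-zips of type $\chi$ have pure stratifications exactly when all $E$-orbits are affine.

The main theorem of Yatsyshyn \cite[Theorem A]{Yat}, also stated in \cite[Theorem 2.2]{WY}, asserts that (FC) implies the affineness of all orbits. We shall see that a further hypothesis is needed.

The closest earlier results concern a stronger property. A \emph{Hasse invariant} for an orbit $O$ is a regular function on $\overline O$ whose non-vanishing locus is $O$. An orbit with a Hasse invariant is affine. If every orbit has one, the stratification is called \emph{principally pure}. Goldring and Koskivirta \cite{GK1,GK2} proved principal purity, even with a single weight for all orbits, when there is an ample, orbitally $q$-close character. This holds for every $\chi$ once $q$ is at least the Coxeter number. They also proved it for quasi-constant $\chi$ and all $p$ \cite{GK3}, and found a counterexample with $p=2$ \cite{GK2}. They ask for which zip data principal purity holds (\cite[Introduction]{GK2}, \cite[\S1.5]{GK3}). We answer this question, and find the optimal bound on $q$ for purity in each Dynkin type.

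\subsection*{Results}
Let $W$ be the Weyl group of $G$, and let $I$ and $J$ be the types of $P'$ and $P$, viewed as sets of simple roots. The isogeny induces a bijection $\psi\colon I\to J$ with $\varphi_*\alpha^\vee=q_\alpha(\psi\alpha)^\vee$, where $q_\alpha\ge1$ is a power of $p$. Let $W^I$ be the set of $v\in W$ with $v\alpha>0$ for all $\alpha\in I$. For $v\in W^I$ define a non-negative $I\times I$ matrix by
\[(M_v)_{\beta\alpha}=q_\beta^{-1}\cdot\bigl(\text{coefficient of }(\psi\beta)^\vee\text{ in }v\alpha^\vee\bigr).\]
Let $\varrho(v)$ be its spectral radius (zero if $I=\varnothing$), and put $\varrho(\zd)=\max_{v\in W^I}\varrho(v)$.

\begin{resulta}
Let $\zd$ be an algebraic zip datum satisfying \textup{(FC)}.
\begin{enumerate}
\item[(i)] Every orbit has a Hasse invariant if and only if $\varrho(\zd)<1$.
\item[(ii)] If $\varrho(\zd)\le1$, then every orbit is affine.
\end{enumerate}
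\end{resulta}

For $\zd_{G,\chi}$ all $q_\alpha$ equal $q$. Hence $\varrho(\zd_{G,\chi})=q_0(G,\chi)/q$, where the algebraic integer $q_0(G,\chi)$ depends only on $I$ and on the Dynkin diagram with its Frobenius action. Principal purity holds if and only if $q>q_0(G,\chi)$. Put
\[c(h)=\frac{\sin(\lfloor h/2\rfloor\pi/h)}{\sin(\pi/h)}.\]
This is asymptotic to $h/\pi$.

\begin{resultb}
\textup{(i)} If all simple factors of $G_k$ have Coxeter number at most $h$, then $q_0(G,\chi)\le c(h)$ for every $\chi$.

\textup{(ii)} Let $H$ be a split adjoint simple group over $\fq$ with Coxeter number $h$. If $q<c(h)$, then for some $d$ and some cocharacter $\chi$ of $G=\Res{d}H$ the datum $\zd_{G,\chi}$ has a non-affine orbit.
\end{resultb}

\begin{resultc}
Fix a connected Dynkin diagram with Coxeter number $h$. Consider all $G$-zips, of all types and over all $k$-schemes, for all reductive groups $G/\fq$ whose geometric simple factors have this diagram. Their stratifications are all pure if and only if $q\ge c(h)$. The data $\zd_{G,\chi}$ are all principally pure if and only if $q>c(h)$.
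\end{resultc}

For instance, purity holds for every $q$ if $h\le6$, and in type $E_8$ the exact range is $q\ge11$. For $\GL_n$ we can say more.

\begin{resultd}
Let $\underline n\colon\zz\to\mathbb N_0$ be a type of $F$-zips, and let $r$ be the number of $i$ with $\underline n(i)\ge2$.
\begin{enumerate}
\item[(i)] If $r\le q$, every $F$-zip of type $\underline n$ has a pure stratification.
\item[(ii)] For every $r>q$ there is a type for which this fails.
\item[(iii)] It fails for every type with $r\ge Cq(\log q)^2$, where $C$ is an absolute constant.
\end{enumerate}
\end{resultd}

We do not classify the individual data all of whose orbits are affine. The natural guess, that the converse of Theorem A(ii) holds, is false; see Counterexample \ref{converse}.

\subsection*{Content}
Section 1 fixes notation and relates orbits to Bruhat cells. Sections 2 and 3 prove the two directions of Theorem A. Section 4 constructs non-affine orbits. Theorem B and Corollary C are proved in Section 5, and Theorem D in Section 6.

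\section{Preliminaries: Zip orbits and Bruhat cells}

\subsection*{Notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and put $U=R_uB$. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, the roots of $B$, and the simple roots. A subset $K\subset\Delta$ defines $\Phi_K$, $W_K$, $W^K$, a parabolic subgroup $P_K\supset B$ with Levi factor $L_K$, and its opposite $P_K^-$. The rational fundamental weights are $\omega_\delta$, $\delta\in\Delta$. For a character $\lambda$ put $\lambda_\delta=\langle\lambda,\delta^\vee\rangle$. The \emph{zero set} of $\lambda$ is $\{\delta\in\Delta:\lambda_\delta=0\}$. We write $\nu\ge0$ if $\nu$ is a non-negative real combination of simple coroots. For $v\in W$ put
\[C_v=B\dot vB,\qquad N(v)=\{\gamma\in\Phi^+:v^{-1}\gamma<0\}.\]
Let $\iota_\gamma\colon\mathrm{SL}_2\to G$ be a homomorphism attached to the root $\gamma$. We shall use the matrix $n(x)=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$, which for $x\ne0$ satisfies
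\begin{equation}\label{gauss}
n(x)^{-1}=\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}\begin{pmatrix}x^{-1}&0\\0&x\end{pmatrix}\begin{pmatrix}1&0\\-x^{-1}&1\end{pmatrix}.
\end{equation}

Two standard theorems are used repeatedly. By Rosenlicht's theorem, an invertible function on a homogeneous space of a connected linear algebraic group is a semi-invariant. By Chevalley's theorem, the target of a finite surjective morphism of varieties is affine if the source is.

\subsection*{Algebraic zip data}
After choosing a frame \cite[Def.~3.6]{PWZ1} and applying inversion and a translation to $G$, we may assume the following. We have $P'=P_I$ and $P=P_J$, the isogeny $\varphi\colon L_I\to L_J$ maps $T$ to $T$ and $B\cap L_I$ to $B\cap L_J$, and $E$ acts by
\[(p',p)\cdot g=pgp'^{-1}.\]
We keep this normalization from now on.

For $\zd_{G,\chi}$ take $(B,T)$ defined over $\fq$ and $\chi$ dominant. Let $\sigma$ be the diagram automorphism given by Frobenius. Then $I$ consists of the simple roots orthogonal to $\chi$, and $\varphi=\mathrm{int}(\dot z)\circ\mathrm{Frob}_q$. Here $z=w_0w_{0,\sigma I}$ is the product of the longest elements of $W$ and $W_{\sigma I}$. Thus
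\begin{equation}\label{frob}
\varphi_*=qz\sigma,\qquad\psi=z\sigma|_I.
\end{equation}

\begin{theorem}[{\cite[Theorems 5.10, 5.11, 5.14, 7.5]{PWZ1}}]\label{pwz}
For any zip datum, $G$ is the disjoint union of the subvarieties $O_v=E\cdot C_v$ for $v\in W^I$, and $\dim O_v=\dim P_I+\ell(v)$. Under \textup{(FC)} each $O_v$ is a single orbit.
\end{theorem}

Condition (FC) holds whenever the differential of $\varphi$ vanishes \cite[Section 7]{PWZ1}. From now on $\zd$ satisfies (FC).

The next two lemmas belong to the method of \cite{GK1,GK2}, which has a precursor in \cite[\S9]{DL}. We include proofs because $\varphi$ is arbitrary here. Let $B_E\subset E$ be the preimage of $B\subset P_I$. It lies in $B\times B$, and $E/B_E=P_I/B$ is projective.

\begin{lemma}\label{finite}
Let $v\in W^I$, and consider the proper map $\pi\colon E\times^{B_E}\overline{C_v}\to\overline{O_v}$. Then $\pi^{-1}(O_v)=E\times^{B_E}C_v$, and this is finite over $O_v$. Moreover $C_v$ is a single $B_E$-orbit, and $v-\varphi_*$ is invertible on $X_*(T)_{\mathbb R}$.
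\end{lemma}

\begin{proof}
The source of $\pi$ is irreducible of dimension $\dim O_v$. Every $E$-orbit in $\pi^{-1}(O_v)$ maps onto $O_v$, so it is open. Hence $\pi^{-1}(O_v)$ is one orbit, and it equals its $E$-stable subset $E\times^{B_E}C_v$. It is proper over $O_v$ and quasi-finite by homogeneity. It also follows that $B_E$ is transitive on $C_v$. Passing to $U\backslash C_v/U\cong T$, we see that $t\mapsto\varphi(t)v(t)^{-1}$ is surjective on $T$.
\end{proof}

\subsection*{Semi-invariants}
Fix $v\in W$. For $\lambda\in X^*(T)$ define a function on $C_v$ by $f_\lambda(ut\dot vu')=\lambda(t)^{-1}$, where $u,u'\in U$ and $t\in T$. Up to scalars these are all the invertible functions on $C_v$. For $p,p'\in B$ we have
\begin{equation}\label{equi}
f_\lambda(pgp'^{-1})=\lambda(p)^{-1}\,(v^{-1}\lambda)(p')\,f_\lambda(g).
\end{equation}
So $B_E$ acts through the character $v^{-1}\lambda-\varphi^*\lambda$. For $\alpha\in I$, this character is orthogonal to $\alpha^\vee$ if and only if
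\begin{equation}\label{star}
\langle\lambda,v\alpha^\vee\rangle=q_\alpha\lambda_{\psi\alpha}.
\end{equation}

\begin{lemma}\label{semi}
\textup{(i)} Let $\lambda$ be dominant with zero set $K$. Then $f_\lambda$ extends to a function on $\overline{P_K\dot vB}$ with non-vanishing locus $P_K\dot vB$. If $I'\subset\Delta$ and $vI'\subset\Phi_K$, then \eqref{equi} holds for $p\in P_K$ and $p'\in P_{I'}$.

\textup{(ii)} If $v\in W^I$ and $O_v$ has a Hasse invariant, then there is $\lambda$ satisfying \eqref{star} for all $\alpha\in I$, and $\langle\lambda,\gamma^\vee\rangle>0$ for all $\gamma\in N(v)$.
\end{lemma}

\begin{proof}
(i) Let $e$ be a lowest weight vector of the simple module of lowest weight $-\lambda$, and let $e^*$ be the corresponding coordinate function. Then $g\mapsto e^*(g\dot v^{-1}e)$ extends $f_\lambda$ and is left semi-invariant under $P_K$. The closure of $P_K\dot vB$ is the union of the $P_K\dot yB$ with $y\le v$. For $u\in U$, the value at $\dot yu$ is given by the component of weight $-y^{-1}\lambda$ in $u\dot v^{-1}e$. This vector is $\dot v^{-1}e$ plus terms of higher weight. For $y\le v$ we have $-y^{-1}\lambda\le-v^{-1}\lambda$, with equality exactly if $y\in W_Kv$. This gives the non-vanishing locus. If $vI'\subset\Phi_K$, that locus is one orbit of $P_K\times P_{I'}$, and Rosenlicht's theorem applies.

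(ii) A Hasse invariant is a semi-invariant of $E$. It restricts on $C_v$ to a multiple of some $f_\lambda$, which therefore satisfies \eqref{star}. By Lemma \ref{finite} it vanishes on $\overline{C_v}\setminus C_v$. For $\gamma\in N(v)$ consider the curve $\iota_\gamma(n(x))^{-1}\dot v$. By \eqref{gauss} it lies in $C_v$ for $x\neq0$, where $f_\lambda$ takes the value $x^{\langle\lambda,\gamma^\vee\rangle}$. For $x=0$ it lies in $C_{s_\gamma v}$. So the exponent is positive.
\end{proof}

\section{Affineness of the orbits}

Fix $v\in W^I$.

\begin{definition}
A subset $K\subset\Delta$ is \emph{admissible} if, for all $\alpha\in I$, we have $v\alpha\in\Phi_K$ exactly when $\psi\alpha\in K$. We then put $I(K)=\psi^{-1}(K\cap J)$, and denote by $E_K\subset E$ the preimage of $P_{I(K)}\subset P_I$.
\end{definition}

The set $\Delta$ is admissible, and $E_\Delta=E$.

\begin{lemma}\label{adm}
Let $K$ be admissible.
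\begin{enumerate}
\item[(i)] $P_K\dot vB$ is the union of the sets $E_K\cdot C_{v'}$ with $v'\in W_Kv\cap W^I$.
\item[(ii)] If $K\subset J$, then $vI(K)=K$ and $\overline{C_v}\cap P_K\dot vB=C_v$.
\item[(iii)] Let $\lambda$ be dominant with zero set $K'\subset K$, and assume \eqref{star} for all $\alpha\in I(K)$. Then $K'$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $P_K\dot vB=P_K\dot vP_{I(K)}$ is stable under $E_K$. Restricting $\varphi$ gives a zip datum with parabolic subgroups $P_{I(K)}$ and $P_{K\cap J}$. Its zip group is the product of $E_K$ and a subgroup of $U\times U$. By Theorem \ref{pwz} for this datum, $P_K\dot vB$ is the union of the $E_K\cdot C_{v'}$ with $v'\in W_Kv\cap W^{I(K)}$. For $\alpha\in I\setminus I(K)$, the root $v\alpha$ lies in the $W_K$-stable set $\Phi^+\setminus\Phi_K$. So all these $v'$ lie in $W^I$.

(ii) The element $v$ maps $\Phi^+_{I(K)}$ into $\Phi^+_K$. These sets have the same cardinality, since $L_{I(K)}$ and $L_K$ are isogenous. Hence $vI(K)=K$, and $v$ is the minimal element of $W_Kv$.

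(iii) For $\alpha\in I(K)$, the left side of \eqref{star} vanishes exactly if $v\alpha\in\Phi_{K'}$, and the right side exactly if $\psi\alpha\in K'$. For the other $\alpha\in I$ neither condition holds.
\end{proof}

\begin{lemma}\label{weight}
Suppose $\varrho(v)\le1$, and let $K$ be admissible. There is a dominant character $\lambda$ satisfying \eqref{star} for all $\alpha\in I(K)$, whose zero set $K'$ lies in $K$ and has the following properties. If $K\not\subset J$, then $K'\ne K$. If $\varrho(v)<1$, then $K'\subset J$.
\end{lemma}

\begin{proof}
Put $\lambda_\delta=1$ for $\delta\notin K$. Let $M$ be the principal submatrix of $M_v$ on $I(K)$. Its spectral radius is at most $\varrho(v)$. In terms of the row vector $b=(q_\alpha\lambda_{\psi\alpha})_{\alpha\in I(K)}$, the equations \eqref{star} read
\[b=bM+c,\qquad c_\alpha=\sum_{\delta\in K\setminus J}\lambda_\delta\langle\omega_\delta,v\alpha^\vee\rangle.\]
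If $M$ has spectral radius less than $1$, put $\lambda_\delta=1$ on $K\setminus J$ and $b=c(1+M+M^2+\cdots)$. If it has spectral radius $1$, put $\lambda_\delta=0$ on $K\setminus J$, and let $b\ne0$ be a non-negative solution of $b=bM$. This exists by Perron--Frobenius, and can be taken rational because $M$ is. Finally, clear denominators.
\end{proof}

\begin{theorem}\label{suff}
If $\varrho(v)<1$, then $O_v$ has a Hasse invariant. If $\varrho(v)\le1$, then $O_v$ is affine.
\end{theorem}

\begin{proof}
Let $\varrho(v)<1$, and take $\lambda$ from Lemma \ref{weight} with $K=\Delta$. Its zero set is admissible and contained in $J$. By Lemmas \ref{semi}(i) and \ref{adm}(ii), $f_\lambda$ is regular on $\overline{C_v}$ with non-vanishing locus $C_v$. Its character extends from $B_E$ to $E$ by \eqref{star}. So it defines a function on $E\times^{B_E}\overline{C_v}$ with non-vanishing locus $\pi^{-1}(O_v)$. As $\pi$ is proper and generically finite, the norm of this function is regular on the normalization of $\overline{O_v}$, and vanishes exactly over $\overline{O_v}\setminus O_v$. Since $O_v$ is smooth, a power of the norm lies in the conductor. This power is a Hasse invariant.

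Now let $\varrho(v)\le1$.

\emph{Claim:} $X_K=E_K\times^{B_E}C_v$ is affine for every admissible $K$.

For $K=\Delta$ the claim implies that $O_v$ is affine, by Lemma \ref{finite} and Chevalley's theorem.

\emph{Proof of the claim:} We use induction on $|K|$. If $K\subset J$, then $C_v$ is closed in $P_K\dot vB$, which is affine by Lemma \ref{semi}(i). So $X_K\to P_K\dot vB$ is proper. It is quasi-finite by Lemma \ref{finite}, hence $X_K$ is affine.

Otherwise take $\lambda$ and $K'\subsetneq K$ from Lemma \ref{weight}, and put
\[Z=E_K\times^{E_{K'}}P_{K'}\dot vB.\]
By Lemma \ref{semi}(i) and \eqref{star}, $f_\lambda$ is semi-invariant under $E_{K'}$, with a character that extends to $E_K$. So $Z$ is the non-vanishing locus of a function on $E_K\times^{E_{K'}}\overline{P_{K'}\dot vB}$, a variety proper over $G$. This gives a proper map $Z\to G\times\mathbb G_m$. By Lemma \ref{adm}(i), $Z$ is covered by the images of finitely many $E_K\times^{B_E}C_{v'}$ with $v'\in W^I$. These are quasi-finite over $G$ by Lemma \ref{finite}. Hence $Z\to G\times\mathbb G_m$ is finite, and $Z$ is affine.

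By induction $X_{K'}$ is affine, so $X_{K'}\to P_{K'}\dot vB$ is an affine morphism. By descent, so is $X_K=E_K\times^{E_{K'}}X_{K'}\to Z$.
\end{proof}

This proves Theorem A(ii) and one direction of Theorem A(i).

\begin{counterexample}\label{converse}
All orbits can be affine although $\varrho(\zd)>1$. Let $m=q^3+1$ and $G=\Res3\GL_{2m}$. Denote the simple roots of each of the three factors of $G_k$ by $\alpha_1,\dots,\alpha_{2m-1}$. Let $\Delta_{\rm odd}$ consist of those of odd index. Choose $\chi$, and the order of the factors, so that
\[I=(\{\alpha_1\},\Delta_{\rm odd},\{\alpha_m\}),\qquad J=(\Delta_{\rm odd},\{\alpha_m\},\{\alpha_{2m-1}\}).\]
For $v=(v_1,v_2,v_3)\in W^I$, the matrix $qM_v$ is the adjacency matrix of an oriented graph whose edges run cyclically through the three parts of $I$. Hence $(q\varrho(v))^3$ is the number of its oriented triangles, which is at most $m$. The value $m$ is attained if $v_1\alpha_1$ and $v_3\alpha_m$ are the highest root, and $v_2(2i-1)=i$, $v_2(2i)=m+i$. So $\varrho(\zd)>1$.

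By Theorem \ref{suff} we need only consider $v$ with $m$ triangles. Then $v_1\alpha_1$ is the highest root, so $v_1^{-1}\alpha_{2m-1}<0$. Write this root $\alpha_{2m-1}$ of the first factor as $\psi\beta$. Let $E'$ be the reduced kernel of the map $E\to\mathrm{PGL}_2$ given by $\beta$. Let $E''\supset E'$ be the parabolic subgroup of $E$ of type $I\setminus\{\beta\}$, and let $H$ be the reduced neutral component of the stabilizer of $\dot v$ in $E$.

By Lemma \ref{finite}, $H$ is a unipotent subgroup of $B_E$. Its projection to $P_J$ lies in $U\cap\dot vU\dot v^{-1}$, and $v^{-1}\psi\beta<0$. So $H\subset E'$. Deleting $\beta$ leaves $q^3$ triangles. Theorem \ref{suff} for the datum of type $I\setminus\{\beta\}$ therefore shows that $E''\cdot C_v=E''\cdot\dot v$ is affine. Hence so are $E''/H$ and its closed subvariety $E'/H$. Thus $E/H\to E/E'$ is an affine morphism with affine target, and $O_v$ is affine.
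\end{counterexample}

\section{Orbits without Hasse invariant}

A character $\lambda$ as in Lemma \ref{semi}(ii) need not be dominant. The next lemma will force it to be so for a well-chosen orbit.

\begin{lemma}\label{root}
Let $v\in W$ and $\alpha\in\Delta$ with $v\alpha>0$. Then $v\alpha^\vee=c\,\delta^\vee+\xi$, where $\delta\in\Delta$, $0<c\le1$, and $\xi$ is a non-negative combination of the $\gamma^\vee$ with $\gamma\in N(v)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(v)$, the case $v=1$ being clear. Choose $\alpha'\in\Delta$ with $v\alpha'<0$. Write $v=v'u$ with $v'\in W^{\{\alpha,\alpha'\}}$ and $u\in W_{\{\alpha,\alpha'\}}$. Then $u\alpha>0$ and $u\alpha'<0$, so $u$ is neither trivial nor the longest element. Hence there is $\beta\in\{\alpha,\alpha'\}$ with $u^{-1}\beta^\vee=n\alpha^\vee+n'\alpha'^\vee$ for integers $n,n'\ge0$. Here $n\ge1$, because $u\alpha'<0$. Therefore
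\[v\alpha^\vee=\tfrac1n\,v'\beta^\vee+\tfrac{n'}n\,(-v\alpha')^\vee.\]
We have $-v\alpha'\in N(v)$, $v'\beta>0$ and $N(v')\subsetneq N(v)$. So the induction hypothesis for $(v',\beta)$ finishes the proof.
\end{proof}

\begin{theorem}
If $\varrho(\zd)\ge1$, then some orbit has no Hasse invariant.
\end{theorem}

\begin{proof}
Choose $v\in W^I$ with $\varrho=\varrho(v)\ge1$, and a non-negative row vector $b\neq0$ with $bM_v=\varrho b$. Let $I_1$ be its support, and put $K=\Delta\setminus\psi(I_1)$. The eigenvalue equation shows that $b_\alpha=0$ exactly if $v\alpha\in\Phi_K$. So $K$ is admissible. The principal submatrix of $M_v$ on $I_1$ has spectral radius $\varrho$. Let $(\nu_\alpha)_{\alpha\in I_1}$ be a non-negative right eigenvector for $\varrho$, and put $\nu=\sum\nu_\alpha\alpha^\vee\ne0$.

Replace $v$ by an element of maximal length in $W_Kv\cap W^I$. This changes neither the submatrix nor the admissibility of $K$. We have
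\[\eta:=v\nu-\varphi_*\nu\ge0.\]
Indeed, its coefficient at $\psi\beta$ for $\beta\in I_1$ is $(\varrho-1)q_\beta\nu_\beta$, and its other coefficients are those of $v\nu\ge0$.

Suppose that $O_v$ has a Hasse invariant, and take $\lambda$ from Lemma \ref{semi}(ii).

\emph{Step 1: $\lambda_\delta>0$ for $\delta\notin J$.} Let $\Sigma=\{\delta\in K:\lambda_\delta\le0\}$. If $\delta\in\Sigma$, then $\delta\notin N(v)$, so $s_\delta v$ is longer than $v$. By maximality $s_\delta v\notin W^I$, which means that $\delta=v\alpha$ for some $\alpha\in I$. Admissibility and \eqref{star} give $\psi\alpha\in\Sigma$. So $\psi v^{-1}$ permutes $\Sigma$, and $\Sigma\subset J$. As also $\Delta\setminus K\subset J$, the assertion follows.

\emph{Step 2: $\lambda$ is dominant.} Suppose $\min_\delta\lambda_\delta=-m<0$, and let $\Sigma'$ be the set where the minimum is attained. By Step 1, $\Sigma'\subset J$. For $\psi\alpha\in\Sigma'$, Lemma \ref{root} gives
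\[-q_\alpha m=\langle\lambda,v\alpha^\vee\rangle=c\lambda_\delta+\langle\lambda,\xi\rangle\ge-m.\]
Since $\lambda$ is strictly positive on the coroots of $N(v)$, this forces $q_\alpha=c=1$, $\xi=0$ and $v\alpha=\delta\in\Sigma'$. So $v$ and $\varphi_*$ both send $\sum_{\psi\alpha\in\Sigma'}\alpha^\vee$ to $\sum_{\delta\in\Sigma'}\delta^\vee$. This contradicts Lemma \ref{finite}.

\emph{Step 3.} The zero set $K'$ of $\lambda$ is admissible and lies in $J$. So $vI(K')=K'$ by Lemma \ref{adm}. The invertible map $v-\varphi_*$ therefore carries the span of $I(K')^\vee$ onto the span of $K'^\vee$. By \eqref{star} we have $\langle\lambda,\eta\rangle=0$, so $\eta$ lies in the second span, and $\nu$ lies in the first. The coefficients of $\eta$ then sum to $\sum(1-q_\alpha)\nu_\alpha\le0$. Hence $\eta=0$ and $\nu=0$, a contradiction.
\end{proof}

This completes the proof of Theorem A.

\section{Non-affine orbits}

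We shall map an affine scheme to the group in such a way that the preimage of an orbit is not affine. The equations of this scheme are modelled on the exchange relations of the cluster algebra of an oriented cycle \cite{BFZ}. The next lemma is in the spirit of Speyer's infinitely generated upper cluster algebra \cite{Spe}; see also \cite{GHK}.

\begin{lemma}\label{cluster}
Let $Q,e_-,e_+$ and $D\ge3$ be positive integers, and put $\kappa_\pm=e_\pm/(4Q)$. Assume
\begin{equation}\label{kappa}
\kappa_\pm\ge2,\qquad\kappa_-^{D-1}\ge3\kappa_+,\qquad\kappa_+^{D-1}\ge3\kappa_-.
\end{equation}
Let
\[R=k[z_i,z_i':i\in\zz/D]\big/\bigl(z_i^Qz_i'-z_{i-1}^{e_-}-z_{i+1}^{e_+}\bigr)_{i},\]
and let $\varepsilon$ be a polynomial in the $z_i$ with $\varepsilon(0)\ne0$. Let $S=\Spec R[1/\varepsilon]$, and let $S^\circ\subset S$ be the open set where some $z_i$ is non-zero. Then $S^\circ$ is not affine.
\end{lemma}

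\begin{proof}
Otherwise the $z_i$ generate the unit ideal of $\Gamma(S^\circ,\mathcal O)$. Then a power of $\varepsilon$ equals $\sum z_if_i$, with all $f_i$ regular on $\Spec R\setminus V(z_1,\dots,z_D)$. On the torus where no $z_j$ vanishes, the $f_i$ are Laurent polynomials in the $z_j$. Some $f=f_{i_0}$ contains the monomial $z_{i_0}^{-1}$. Let $\Sigma\subset\zz^D$ be the set of exponents of $f$.

Where all $z_j$ with $j\ne i$ are invertible, $f$ is a polynomial in the $z_j^{\pm1}$, in $z_i$ and in $z_i'$. Hence for $n>0$ the coefficient of $z_i^{-n}$ in $f$ is divisible by $(z_{i-1}^{e_-}+z_{i+1}^{e_+})^{\lceil n/Q\rceil}$. Let $d_i\in\zz^D$ be the exponent of $z_{i+1}^{e_+}/z_{i-1}^{e_-}$. The divisibility holds on each coset of $\zz d_i$ separately. So if $m\in\Sigma$ and $m_i=-n<0$, then
\begin{equation}\label{move}
m+td_i\in\Sigma\quad\text{for some integer $t$ with }Q|t|\ge n/2.
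\end{equation}

Call $m\in\Sigma$ \emph{deep at $i$} if $n=-m_i>0$ and $m_{i\pm j}\le\kappa_\pm^jn$ for all $j\ge1$. The exponent of $z_{i_0}^{-1}$ is deep at $i_0$. Choose a deep pair $(m,i)$ with $n$ maximal, and let $m'=m+td_i$ as in \eqref{move}. By symmetry we may assume $t>0$. Put $n'=-m'_{i-1}$. As $n\le2Qt$, we get
\[n'\ge(4Qt-n)\kappa_-\ge2Qt\kappa_-\ge\kappa_-n\]
and
\[m'_{i+1}\le(4Qt+n)\kappa_+\le3\frac{\kappa_+}{\kappa_-}\,n'\le\min(\kappa_+^2,\kappa_-^{D-2})\,n'.\]
No other coordinate has increased. So for indices different from $i+1$ we have $m'_{i-1-j}\le\kappa_-^{j+1}n\le\kappa_-^jn'$ and $m'_{i-1+j}\le\kappa_+^{j-1}n\le\kappa_+^jn'$. Thus $m'$ is deep at $i-1$, and $n'>n$. This is a contradiction.
\end{proof}

For the rest of this section let $\zd=\zd_{G,\chi}$. Assume that the roots in $I$ are pairwise orthogonal and that the centre of $G$ is a torus. The latter provides cocharacters $\omega_\delta^\vee$ dual to the simple roots. Put $K=\Delta\setminus J$, and let $s_I$, $s_J$ be the products of the simple reflections in $I$ and in $J$.

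\begin{definition}\label{linking}
An element $v\in W^I$ is \emph{linking} if
\begin{enumerate}
\item[(a)] $\ell(s_Jvs_I)=\ell(s_J)+\ell(v)+\ell(s_I)$, and
\item[(b)] $s_Iv^{-1}W_K\le v^{-1}s_JW_K$ in the Bruhat order on $W/W_K$.
\end{enumerate}
\end{definition}

Fix such a $v$. Define two $I\times I$ matrices with non-negative integer entries by
\[A=qM_v,\qquad A'_{\alpha\beta}=\langle v\alpha,\omega^\vee_{\psi\beta}\rangle.\]
Then $A'_{\alpha\beta}>0$ exactly if $A_{\beta\alpha}>0$.

Identify $P_I/B$ with $(\mathbb P^1)^I$ by sending $\prod\iota_\alpha(m_\alpha)B$ to the first columns of the $m_\alpha$. Using $\psi$, identify $P_J/B$ with $(\mathbb P^1)^I$ as well. For $a,b\in\mathbb N_0^I$ and $(x,y)\ne(0,0)$, let $\pp(a,b)\in P_I/B$ and $\pp'(a,b)\in P_J/B$ be the points with coordinates $(x^{a_\alpha}:y^{b_\alpha})$. After changing $\dot z$ by an element of $T$, we have $\varphi(\pp(a,b))=\pp'(qa,qb)$. We regard points as cosets, so that $\pp'\dot v\,\pp^{-1}$ is a translate of $C_v$.

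\begin{lemma}\label{plane}
For $a,b\in\mathbb N_0^I$ there are $\varepsilon\in k[x]$ with $\varepsilon(0)\ne0$ and a morphism $g\colon\Spec k[x,y,1/\varepsilon]\to G$ such that
\begin{equation}\label{position}
g(x,y)\in\pp'(Aa,b)\,\dot v\,\pp(a,A'b)^{-1}\qquad\text{for }(x,y)\ne(0,0).
\end{equation}
If $a$ and $A'b$ have a common non-zero coordinate, then $g(0,0)\notin P_J\dot vP_I$.
\end{lemma}

\begin{proof}
\emph{Step 1: the line $y=1$.} Put $n_I(x)=\prod_{\alpha\in I}\iota_\alpha(n(x^{a_\alpha}))$, and $n_J(\xi)=\prod_{\beta\in I}\iota_{\psi\beta}(n(\xi_\beta))$ for $\xi\in\mathbb A^I$. Every element of the open set $\Omega=n_J(0)^{-1}UP_K^-$ can be written as $u'n_J(\xi)^{-1}p$, with $u'\in R_uP_J$, $\xi\in\mathbb A^I$ and $p\in P_K^-$ depending regularly on the element.

By \eqref{gauss} and $vI\subset\Phi^+$, we have $Un_I(0)^{-1}\dot v^{-1}P_K^-=B\dot s\dot v^{-1}P_K^-$ for some $s\in W_I$. Since $sv^{-1}\le s_Iv^{-1}$, condition (b) shows that the closure of this set contains $\dot v^{-1}n_J(0)^{-1}$. So the set meets $\dot v^{-1}\Omega$. Hence for a suitable $u\in U$ and all $x$ in a neighbourhood $\{\varepsilon\ne0\}$ of $0$,
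\begin{equation}\label{decomp}
\dot v\,u\,n_I(x)^{-1}\dot v^{-1}=u'(x)\,n_J(\xi(x))^{-1}p(x).
\end{equation}
Let $\beta\in I$, and take $e,e^*$ as in the proof of Lemma \ref{semi}, for a character $m\omega_{\psi\beta}$ with $m>0$. Apply $g\mapsto e^*(ge)$ to \eqref{decomp} and use \eqref{gauss}. The vector $\dot v^{-1}e$ is fixed by the root groups of $-I$, so the left side gives $x^{m(Aa)_\beta}$. The line $ke$ is stable under $P_K^-$, so the right side gives $\xi_\beta(x)^m$ times a unit. Thus $\xi_\beta(x)$ is $x^{(Aa)_\beta}$ times a unit. Using the $\omega^\vee_{\psi\beta}$, choose a regular $T$-valued function $t(x)$ which removes these units. Then
\[g(x,1):=t(x)p(x)\dot v=t(x)n_J(\xi(x))\cdot u'(x)^{-1}\dot vu\cdot n_I(x)^{-1}\]
satisfies \eqref{position} for $y=1$.

\emph{Step 2: arbitrary $y$.} Let $\mu=\sum_\beta b_\beta\omega^\vee_{\psi\beta}$, and put
\[g(x,y)=\mu(y)^{-1}t(x)p(x)\mu(y)\,\dot v=\mu(y)^{-1}g(x,1)\,(v^{-1}\mu)(y).\]
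This extends to $y=0$, because $t(x)p(x)\in P_K^-$ and $\mu$ is dominant and orthogonal to $K$. As $\langle\psi\beta,\mu\rangle=b_\beta$ and $\langle\alpha,v^{-1}\mu\rangle=(A'b)_\alpha$, we obtain \eqref{position} for $y\ne0$.

Now fix $x\ne0$. Represent the two points in \eqref{position} by products $\bar u'(y)$, $\bar u(y)$ of lower triangular unipotent matrices. The element $\tau(y)=\bar u'(y)^{-1}g(x,y)\bar u(y)$ is regular in $y$. For $y\ne0$ it equals $\mu(y)^{-1}\tau(1)(v^{-1}\mu)(y)\in C_v$. By \eqref{equi}, $f_\lambda(\tau(y))$ is a non-zero constant for regular dominant $\lambda$. So $\tau(0)\in C_v$ by Lemma \ref{semi}(i), which is \eqref{position} for $y=0$.

\emph{Step 3: the origin.} Under the last hypothesis, $\pp(a,A'b)$ has different limits $\pp_1,\pp_2$ along the two axes. The set $P_J\overline{C_v}$ is closed, so it contains $g(0,0)\pp_1$ and $g(0,0)\pp_2$. By (a), $v$ is minimal in $W_JvW_I$, so $P_J\overline{C_v}\cap P_J\dot vP_I=P_J\dot vB$. Thus if $g(0,0)\in P_J\dot vP_I$, both cosets lie in $P_J\dot vB$. But $\pp_2\subset\pp_1\dot sB$ with $1\neq s\in W_I$, so the second also lies in $P_J\dot v\dot sB$. Hence $vs\in W_Jv$, contrary to (a).
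\end{proof}

The group $\Res dG$ becomes $G^d$ over $k$. For the cocharacter $(\chi,\dots,\chi)$ the isogeny is $(l_n)_n\mapsto(\varphi(l_{n+1}))_n$, where $n\in\zz/d$. So the orbit $O$ attached to $(v,\dots,v)$ consists of the $(g_n)$ for which there are $\pp_n\in P_I/B$ with
\begin{equation}\label{orbit}
g_n\in\varphi(\pp_{n+1})\,\dot v\,\pp_n^{-1}\qquad(n\in\zz/d).
\end{equation}

\begin{theorem}\label{nonaff}
If $v$ is linking and $\varrho(v)>1$, then $O$ is not affine for a suitable $d$.
\end{theorem}

\begin{proof}
The spectral radius of $A$ is $\limsup(\operatorname{tr}A^N)^{1/N}$, and it exceeds $q$. So there are $N\ge3$ and $\alpha_0\in I$ such that, with $Q=q^N$,
\[e_-:=(A^N)_{\alpha_0\alpha_0}\ge8Q.\]
Then also $e_+:=Q^2(A'^N)_{\alpha_0\alpha_0}\ge8Q$. Choose $D$ so that \eqref{kappa} holds, and put $d=ND$.

Let $\mathbf e\in\mathbb N_0^I$ be the basis vector of $\alpha_0$. For $0\le n\le N$ put
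\[a_n=q^{N-n}A^n\mathbf e,\qquad b_n=q^{2N-n}A'^{N-n}\mathbf e,\qquad\pp^{(n)}(x,y)=\pp(a_n,b_n).\]
Then $Aa_n=qa_{n+1}$ and $A'(qb_{n+1})=b_n$. For $0\le n<N$, Lemma \ref{plane} with $(a,b)=(a_n,qb_{n+1})$ gives
\[g^{(n)}(x,y)\in\varphi\bigl(\pp^{(n+1)}(x,y)\bigr)\,\dot v\,\pp^{(n)}(x,y)^{-1}\qquad\text{for }(x,y)\ne(0,0),\]
and $g^{(0)}(0,0)\notin P_J\dot vP_I$. Let $S^\circ\subset S$ be as in Lemma \ref{cluster}, with $\varepsilon$ chosen so that all $g^{(n)}(z_i,z_{i+1})$ are defined on $S$. If two consecutive $z_i$ vanish at a point, the equations force all of them to vanish. So $(z_i,z_{i+1})\ne(0,0)$ on $S^\circ$.

There are $m_i\in L_I(R)$ such that, on $S^\circ$,
\[m_i\,\pp^{(0)}(z_i,z_{i+1})=\pp^{(N)}(z_{i-1},z_i).\]
Indeed, in a coordinate $\alpha\ne\alpha_0$ both points are given by vectors over $R$ with an entry $1$. In the coordinate $\alpha_0$ we use
\[\begin{pmatrix}z_i'&-1\\1&0\end{pmatrix}\begin{pmatrix}z_i^Q\\z_{i+1}^{e_+}\end{pmatrix}=\begin{pmatrix}z_{i-1}^{e_-}\\z_i^Q\end{pmatrix}.\]
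Define $\mathbf g\colon S\to G^d$ by
\[g_{iN}=g^{(0)}(z_i,z_{i+1})\,m_i^{-1},\qquad g_{iN+n}=g^{(n)}(z_i,z_{i+1})\quad(0<n<N).\]
On $S^\circ$, condition \eqref{orbit} holds with $\pp_{iN+n}=\pp^{(n)}(z_i,z_{i+1})$ for $0<n\le N$. Outside $S^\circ$ it fails, because $g_0\notin P_J\dot vP_I$. So $\mathbf g^{-1}(O)$ has underlying set $S^\circ$. If $O$ were affine, then $\mathbf g^{-1}(O)$ would be affine, and hence so would $S^\circ$. This contradicts Lemma \ref{cluster}.
\end{proof}

\begin{remark}
The proof in \cite{Yat} rests on the claim that the reduced neutral component of every stabilizer projects into $R_uP'$. That claim implies affineness, so it fails for the orbits above.
\end{remark}

\section{Purity of the $G$-zip stratification}

Let $\Phi$ be irreducible with Coxeter number $h\ge3$. Put $\theta=\pi/h$ and $[j]=\sin j\theta/\sin\theta$, so that $c(h)=\max_j[j]$. Write $\Delta=\Delta_0\sqcup\Delta_1$, each part consisting of pairwise orthogonal roots. Let $s_i$ be the product of the reflections in $\Delta_i$, with indices read modulo $2$.

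We use two classical facts about the Coxeter plane (\cite{Ste}, \cite[Ch.~V, \S6 and its exercises]{Bou}). First, the length is additive in an alternating product of at most $h$ factors $s_0,s_1$. Second, the Perron--Frobenius eigenvalue of the Dynkin diagram is $2\cos\theta$. That is, there are numbers $b_\alpha>0$, unique subject to $\sum b_\alpha=1$, such that the vectors $\nu_i=\sum_{\alpha\in\Delta_i}b_\alpha\alpha^\vee$ satisfy
\[\langle\alpha,\nu_{i+1}\rangle=-2b_\alpha\cos\theta\qquad(\alpha\in\Delta_i).\]
Thus $s_i\nu_i=-\nu_i$ and $s_i\nu_{i+1}=\nu_{i+1}+[2]\nu_i$. By induction,
\begin{equation}\label{cheb}
s_{i+j}\cdots s_{i+1}\nu_i=[j+1]\nu_{i+j}+[j]\nu_{i+j+1}.
\end{equation}
Put $\nu^*=\nu_0+\nu_1$. In type $A_1$ put $\nu^*=\alpha^\vee$; the next lemma is then trivial.

\begin{lemma}\label{box}
If $0\le\nu\le\nu^*$, then $w\nu\le c(h)\nu^*$ for all $w\in W$.
\end{lemma}

\begin{proof}
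By convexity we may assume that $\nu$ is a vertex of the box. So $\nu=\frac12(\nu^*+u_0\nu_0+u_1\nu_1)$ with $u_i\in W_{\Delta_i}$. The vector
\[\zeta_i=\frac{\nu_{i+1}+\cos\theta\,\nu_i}{1+\cos\theta}\]
is fixed by $W_{\Delta_i}$, and $\zeta_0+\zeta_1=\nu^*$. With $\eta_i=\nu_i+\zeta_i$ we therefore have $\nu=\frac12(u_0\eta_0+u_1\eta_1)$. Hence $w\nu\le\frac12(\eta_0^++\eta_1^+)$, where $\eta_i^+$ is the dominant conjugate of $\eta_i$.

By \eqref{cheb}, the two coordinates of $s_j\cdots s_1\eta_0$ in the basis $\nu_0,\nu_1$ sum to
\[\frac{(1+2\cos\theta)([j+1]+[j])-[j]-[j-1]}{1+\cos\theta}=2[j+1].\]
The products $s_j\cdots s_1$, $j\ge0$, exhaust the group $\langle s_0,s_1\rangle$. Take a conjugate $x\nu_0+y\nu_1$ with $x+y=2c(h)$. Neither $s_0$ nor $s_1$ increases its coordinate sum, so it is dominant and equals $\eta_0^+$. By symmetry $\eta_1^+=y\nu_0+x\nu_1$. So $\eta_0^++\eta_1^+=2c(h)\nu^*$.
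\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Now let $\nu^*$ be the sum of the above vectors over the simple factors of $G_k$. It is fixed by $\sigma$. As $c$ is non-decreasing, Lemma \ref{box} holds for it.

Let $v\in W^I$. A non-negative eigenvector of $M_v$ gives $0\ne\nu\ge0$ in the span of $I^\vee$ with $v\nu\ge\varrho(v)\varphi_*\nu$. Put $\nu'=z\sigma\nu\ge0$, and scale so that $\nu'\le\nu^*$ with equality in some coordinate. We have $v\nu=w\sigma^{-1}\nu'$ for some $w\in W$, and $0\le\sigma^{-1}\nu'\le\nu^*$. By \eqref{frob} and Lemma \ref{box},
\[q\varrho(v)\nu'\le v\nu\le c(h)\nu^*.\]
Hence $q\varrho(v)\le c(h)$.

(ii) We may assume $h\ge3$. Put $j=\lfloor h/2\rfloor\le h-2$ and $v_i=s_{i+j}\cdots s_{i+1}$. For $I=\Delta_i$, $J=\Delta_{i+j+1}$ and $K=\Delta_{i+j}$, the element $v_i$ satisfies both conditions of Definition \ref{linking}. Condition (a) holds because $j+2\le h$. For (b), the coset $s_Iv_i^{-1}W_K$ contains $s_{i+2}\cdots s_{i+j+1}$, which is a terminal segment of the reduced product $v_i^{-1}s_J=s_{i+1}\cdots s_{i+j+1}$.

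The diagram automorphism $-w_0$ fixes $\nu^*$, and either preserves or exchanges $\Delta_0$ and $\Delta_1$. Define $i$ by $\Delta_i=-w_0\Delta_{j+1}$. On $\Res2H$ take a cocharacter with $I=(\Delta_0,\Delta_i)$. By \eqref{frob}, $\psi$ applies $-w_0$ and exchanges the factors. So $J=(\Delta_{j+1},\Delta_{i+j+1})$, and $v=(v_0,v_i)$ is linking. By \eqref{cheb}, $(\nu_0,\nu_i)$ is a positive eigenvector of $qM_v$ with eigenvalue $[j]=c(h)$. Hence
\begin{equation}\label{attained}
\varrho(v)=c(h)/q.
\end{equation}
For $q<c(h)$, Theorem \ref{nonaff} applies.
\end{proof}

\begin{proof}[Proof of Corollary C]
The strata of a $G$-zip over $S$ are the pullbacks of the substacks $[E\backslash O_v]$ along the classifying map $S\to[E\backslash G]$. If $O_v$ is affine, their inclusions are affine by descent and base change. Conversely, for the tautological $G$-zip over the affine scheme $S=G$, the strata are the orbits themselves. So the first assertion follows from Theorems A(ii) and B. The second follows from Theorems A(i) and B(i), together with \eqref{attained}.
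\end{proof}

\section{Application to $F$-zips}

An $F$-zip of type $\underline n$ is the same as a $\GL_n$-zip whose cocharacter has the weight $i$ with multiplicity $\underline n(i)$ \cite[\S8.1]{PWZ2}. We write $C^\bullet$ and $D_\bullet$ for its two filtrations.

\begin{proof}[Proof of Theorem D]
(i) The set $I$ has $r$ connected components. A permutation $v\in W^I$ is increasing on each block. So the roots $v\alpha$, for $\alpha$ in one component, have pairwise disjoint supports. Hence every row sum of $qM_v$ is at most $r$, and $\varrho(v)\le r/q$. Now apply Theorem A(ii).

(ii) Let $m>q$, and take $G=\GL_{4m}$ with block sizes $(1^m,2^m,1^m)$. Then $I=J=\{\alpha_{m+2t-1}:1\le t\le m\}$. Let $v$ be the involution which exchanges
\[t\leftrightarrow m+2t-1\qquad\text{and}\qquad m+2t\leftrightarrow3m+t\qquad(1\le t\le m).\]
Then $v\alpha_{m+2t-1}=\alpha_t+\dots+\alpha_{3m+t-1}$. This root is positive and not in $I$, which gives condition (a) of Definition \ref{linking}. It also shows that all entries of $A$ and $A'$ equal $1$, so $\varrho(v)=m/q$.

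By the tableau criterion \cite[\S2.6]{BB}, condition (b) compares the images of $\{1,\dots,m+2t-1\}$ under $s_Iv$ and $vs_J$. In increasing order these are
\begin{align*}
&1,\dots,t,\quad m+2,m+4,\dots,3m,\quad3m+1,\dots,3m+t-1;\\
&1,\dots,t-1,\quad m+1,m+3,\dots,3m-1,\quad3m+1,\dots,3m+t.
\end{align*}
The first sequence is termwise at most the second. So $v$ is linking.

The morphism $\mathbf g$ from the proof of Theorem \ref{nonaff} defines a zip over $S$ for the group $\Res d\GL_{4m}\subset\GL_{4md}$, and hence an $F$-zip. As a module with two filtrations it is a direct sum of $d$ pieces. The relative position of the filtrations on the $n$-th piece is the double coset $P_Jg_nP_I$, which is determined by the numbers $\dim(C^i\cap D_j)$.

All geometric fibres over $S^\circ$ are isomorphic. Outside $S^\circ$, all $g_n$ lie in the closure of $P_J\dot vP_I$, and $g_0$ lies in its boundary. So there none of these numbers drops on any piece, and at least one rises. Hence $S^\circ$ is the underlying set of a stratum of the $F$-zip, and the stratification is not pure.

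On each piece we may choose the $3m$ weights freely, subject to their order. Give the blocks of size two the same $m$ weights on all pieces, and give all other blocks pairwise distinct weights. This produces a type with $r=m$.

(iii) Take $m=2q$. In the proof of Theorem \ref{nonaff} we then have $e_-=m^{N-1}$, so $\kappa_-=2^N/(8q)$ and $\kappa_+=Q^2\kappa_-$. Choose
\[N=2\lceil\log_28q\rceil,\qquad D=3+\lceil4\log_2q\rceil.\]
Then $\kappa_-\ge2^{N/2}\ge3$ and $\kappa_-^{D-3}\ge Q^2$, so \eqref{kappa} holds. Suppose that $r\ge3md=6qND$, a bound of size $O(q(\log q)^2)$. Then we can give all blocks of all pieces pairwise distinct weights $i$ with $\underline n(i)\ge2$. Adding constant $F$-zips of rank one gives an $F$-zip of type $\underline n$. By the same argument, its stratification is not pure.
\end{proof}

\end{document}
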